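\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tx}{\tilde x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Almost sure embedding in extremal processes]{Almost sure embedding in extremal processes and record laws for non-uniformly hyperbolic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the maximum of the first $n$ values of a distance observable along an orbit of a measure preserving system. Holland and Todd gave conditions under which the rescaled maxima converge weakly to an extremal process. We replace weak convergence by an almost sure embedding: the orbit can be coupled with an independent sequence so that, with finitely many exceptions, the two have exactly the same record times and nearly the same record values. This holds at almost every centre for mixing Lipschitz maps with an absolutely continuous invariant measure and a Young tower with square integrable return time. A family of circle maps shows that the moment condition is sharp. The embedding also holds for H\'enon attractors, dispersing billiards, and intermittent maps in the whole finite measure range. We also prove the strong laws for records conjectured by Holland and Todd. For these an integrable return time suffices, and they hold for every ergodic hyperbolic SRB measure.
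\end{abstract}

\maketitle

\section{Introduction}

Let $\XX$ be a compact subset of a smooth $d$-dimensional Riemannian manifold, and let $f:\XX\to\XX$ be a Borel map preserving a probability measure $\mu$. Fix a centre $\tx\in\XX$ and an observable $\phi=\psi(\dist(\cdot,\tx))$, where $\psi:[0,\infty)\to\mathbb R\cup\{\infty\}$ is continuous and strictly decreasing. For $x$ with law $\mu$ put
\[
x_n=f^{n-1}(x),\qquad X_n=\phi(x_n),\qquad M_n=\max(X_1,\dots,X_n).
\]
A time $n$ is a \emph{record time} if $n=1$ or $X_n>M_{n-1}$. We write $\tau_k$ for the $k$th record time and $W_n$ for the number of record times up to $n$.

Suppose that there are constants $a_n>0$, $b_n$ and a non-degenerate distribution function $G$ with
\begin{equation}\label{eq.G}
n\mu\{X_1>u/a_n+b_n\}\to-\log G(u).
\end{equation}
The main theorem of Holland and Todd \cite[Theorem 2.3]{HT} says that, under a mixing condition $\DD_r$ and a recurrence condition $\DD_r'$, the process $Y_n(t)=a_n(M_{[nt]}-b_n)$ converges weakly in the Skorokhod $J_1$ topology to the extremal process $Y_G$. This describes the records in a window $[\eps n,n/\eps]$, which contains $O(1)$ of them. It does not describe the whole record sequence of an orbit. In \cite[Section 6]{HT} they conjecture that the laws
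\begin{equation}\label{eq.conj}
W_n/\log n\to1,\qquad \tau_k^{1/k}\to e\qquad\text{almost surely}
\end{equation}
extend from independent sequences to dynamical systems. They point out that the classical proof embeds the maxima in an extremal process, and that this tool is missing for dynamical systems. We construct such an embedding, find the sharp moment condition for it, and prove \eqref{eq.conj} in a larger class where the embedding can fail.

\subsection{Extremal processes and almost sure embedding}

For a distribution function $F$, the extremal process $Y_F$ is the non-decreasing right continuous process with
\[
\PP\{Y_F(t_1)\le u_1,\dots,Y_F(t_k)\le u_k\}=\prod_{i=1}^kF(u_i)^{t_i-t_{i-1}}
\]
for $0=t_0<t_1<\dots<t_k$ and $u_1\le\dots\le u_k$. We use \cite[Chapter 4]{Res} for its properties and for the theory of independent records. If $y_1,y_2,\dots$ are independent with law $\mu$ and $F(u)=\mu\{X_1\le u\}$, then the probability space can be enlarged so that $Y_F(n)=\max_{j\le n}\phi(y_j)$ for every integer $n\geq1$. This explains the following terminology.

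\begin{defn}\label{def.emb}
The maxima at $\tx$ \emph{embed in an extremal process} if for each $s<1$ there is a probability space carrying a point $x$ with law $\mu$ and an independent sequence $y_1,y_2,\dots$ of points with law $\mu$, such that almost surely, for all large $n$:
\begin{enumerate}
\item $n$ is a record time for $(\phi(x_j))$ if and only if it is one for $(\phi(y_j))$;
\item if $n$ is a record time, then $\dist(x_n,y_n)\le\exp(-n^s)$.
\end{enumerate}
\end{defn}

Here the $y_j$ are independent of one another, but they depend on $x$. Time is not rescaled, and no normalisation such as \eqref{eq.G} is required.

\section{Main results: embedding in an extremal process}

We first give a general criterion for embedding, and then state what it yields for Young towers. Balls are closed, and we write
\[
\rho(y)=\dist(y,\tx),\quad B(r)=B(\tx,r),\quad H(r)=\mu(B(r)),\quad B_k=B(2^{-k}),\quad h_k=\mu(B_k).
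\]
We also put $r_n=\min_{j\le n}\rho(x_j)$ and $\hat r_n=\min_{j\le n}\rho(y_j)$. Constants $C,c>0$ may change from line to line.

\subsection{Probabilistic mixing and recurrence conditions}

\begin{defn}
The point $\tx$ is \emph{regular} if for some $K>1$ we have $r^K\le H(r)\le r^{1/K}$ for small $r$, and $H(r+r^K)/H(r)\to1$ as $r\to0$.
\end{defn}

At a regular point, with $r(u)=\inf\{r:H(r)\ge u\}$, it follows that
\begin{equation}\label{eq.reg}
H(r\pm r^{2K})\sim H(r),\qquad H(r(u))\sim u,\qquad \mu\{H\circ\rho<u\}\sim u
\end{equation}
as $r,u\to0$. The inequality $\mu\{H\circ\rho\le u\}\le u$ always holds.

\begin{defn}
Condition $\DD$ holds if, for every large integer $q$, one can realise points $x,x^{(1)},x^{(2)},\dots$ with law $\mu$ on one probability space so that the $x^{(b)}$ are mutually independent and almost surely, for all large $b$,
\[
\dist(f^{n-1}x,f^{n-1}x^{(b)})\le\exp(-n^{1-5/q})
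\]
whenever $b^q+2b^{q-2}<n\le(b+1)^q-2b^{q-2}$.
\end{defn}

The other two conditions concern short returns and near ties. For $\eta\in(0,1)$ let $T_k=h_{k+2}^{\eta-1}$, and put
\begin{align*}
S_k&=\mu\{y\in B_k: f^jy\in B_k\text{ for some }1\le j\le T_k\},\\
t_k&=(\mu\times\mu)\{(y,z)\in B_k\times B_k:|\rho(y)-\rho(z)|\le2^{-k^2}\}.
\end{align*}

\begin{defn}
Condition $\DD'$ holds at $\tx$ if $\sum_kS_k/h_{k+2}<\infty$ for every $\eta\in(0,1)$. Condition $\TT$ holds at $\tx$ if $\sum_kt_k/h_{k+2}^2<\infty$.
\end{defn}

Conditions $\DD$ and $\DD'$ play the roles of $\DD_r$ and $\DD'_r$ in \cite{HT}. They ask for errors that are summable over all scales, where \cite{HT} asks for errors that tend to zero.

\begin{thm}\label{thm.abs}
Suppose that $\tx$ is regular and that $\DD$, $\DD'$ and $\TT$ hold. Then the maxima at $\tx$ embed in an extremal process. In particular, if \eqref{eq.G} holds then $Y_n$ converges weakly to $Y_G$ in $\mathbb D(0,\infty)$ with the $J_1$ topology.
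\end{thm}

We compare this with earlier work. The weak convergence theory of \cite{HT} has been extended to clustered extremes \cite{FFM,FFT} and to returns to the initial point \cite{Zhao}. Poisson limits are known for many slowly mixing systems \cite{BuS,FFTV,PS}. All these results concern one time scale at a time. The almost sure results of \cite{HKKP,HNT} bound the size of $M_n$ but do not count its jumps. The closest precedent for Definition \ref{def.emb} is due to Haiman \cite{Ha} and Haiman and Puri \cite{HP}, who identified the records of $m$-dependent and Gaussian sequences with those of independent sequences. The idea of an exact coupling of records is theirs.

\subsection{Young towers}

We use a symbolic form of the towers of \cite{Y1,Y2}. Let $\PP$ be a shift invariant probability measure on $\mathcal A^{\mathbb Z}$, with $\mathcal A$ countable, and let $R:\mathcal A\to\mathbb N$ satisfy $\bar R=\E R(\omega_0)<\infty$. On
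\[
\Delta=\{(\omega,\ell):0\le\ell<R(\omega_0)\}
\]
let $\hat f(\omega,\ell)=(\omega,\ell+1)$, where $(\omega,R(\omega_0))$ is identified with $(\sigma\omega,0)$ and $\sigma$ is the shift. This map preserves $\nu=(\PP\times\text{counting})/\bar R$.

\begin{defn}
The system $(\XX,f,\mu)$ is \emph{modelled by a tower} if there are such data, a map $\pi:\Delta\to\XX$, and constants $C>0$, $\theta\in(0,1)$, for which the following hold for all $n\ge0$.
\begin{itemize}
\item[(T1)] The function $g(\omega)=\PP(\omega_0\mid\omega_1,\omega_2,\dots)$ has a positive version such that $|\log g(\omega)-\log g(\omega')|\le C\theta^n$ if $\omega_i=\omega_i'$ for $0\le i\le n$.
\item[(T2)] $\dist(\pi(\omega,\ell),\pi(\omega',\ell))\le C\theta^n$ if $\omega_i=\omega_i'$ for $|i|\le n$.
\item[(T3)] $\pi_*\nu=\mu$, and $f\circ\pi=\pi\circ\hat f$ almost everywhere.
\end{itemize}
\end{defn}

The map $\pi$ need not be injective, even on the base $\{\ell=0\}$. The usual expanding and hyperbolic towers take this form when points are coded by their itineraries under the induced map.

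By an SRB measure we mean an ergodic measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. We consider two kinds of measure.
\begin{itemize}
\item[(S1)] $\mu$ is absolutely continuous with respect to volume. Nothing is assumed about its density.
\item[(S2)] $f$ is the restriction of a $C^2$ diffeomorphism and $\mu$ is an SRB measure. Moreover the law of $\pi(\omega,0)$ is at most a constant times an average of length measures on curves in $\XX$ of uniformly bounded length and curvature.
\end{itemize}
The last requirement holds when the base of the tower lies on uniformly $C^2$ unstable discs with bounded conditional densities. Write
\[
\Lambda(y)=\sup_{z\ne y}\frac{\dist(fy,fz)}{\dist(y,z)}.
\]

\begin{thm}\label{thm.tower}
Suppose that $(\XX,f,\mu)$ is mixing, is modelled by a tower, and satisfies (S1) or (S2). Suppose that either
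\begin{itemize}
\item[(a)] $f$ is Lipschitz and $\E R^2<\infty$; or
\item[(b)] $\int\Lambda^c\,d\mu<\infty$ for some $c>0$, and $\E R^p<\infty$ for some $p>2$.
\end{itemize}
Then for $\mu$-almost every $\tx$ the hypotheses of Theorem \ref{thm.abs} hold, and so the maxima embed in an extremal process.
\end{thm}

Case (b) allows discontinuities and unbounded derivatives. In case (a) the moment condition is exactly the right one.

\begin{thm}\label{thm.sharp}
Let $q_1,q_2,\dots\ge0$ satisfy $\sum q_L\le1/3$ and $\sum Lq_L<\infty$. There is a Lipschitz circle map, with a mixing invariant probability measure equivalent to Lebesgue measure, which is modelled by a tower where $R=4L+6$ with probability $q_L$ and $R=1$ otherwise, and for which the following hold.
\begin{enumerate}
\item If $\E R^2<\infty$, then the maxima embed at almost every $\tx$.
\item If $\E R^2=\infty$, then for almost every $\tx$, almost every orbit has infinitely many $k$ with $\tau_{k+1}-\tau_k\le\sqrt{\tau_k}$. Consequently even part (1) of Definition \ref{def.emb} is impossible.
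\end{enumerate}
\end{thm}

For example, the embedding can fail when $\PP(R>n)\asymp n^{-2}$.

\section{The behaviour of record times and record values}

The embedding carries the classical theory of records over to the orbit.

\begin{thm}\label{thm.rec}
Under the hypotheses of Theorem \ref{thm.abs} the following hold.
\begin{enumerate}
\item Let $\xi_j$ be independent Bernoulli variables with $\E\xi_j=1/j$. The total variation distance between the laws of the infinite sequences $(1_{\{X_j>M_{j-1}\}})_{j\ge n}$ and $(\xi_j)_{j\ge n}$ tends to zero as $n\to\infty$.
\item On a suitable probability space there are a unit rate Poisson process $\Gamma_1<\Gamma_2<\cdots$ and a random integer $m$ with $-\log H(r_{\tau_k})-\Gamma_{k+m}\to0$ almost surely.
\item $(W_n-\log n)/\sqrt{\log n}$ converges in law to a standard normal variable, and almost surely
\[
\limsup_{n\to\infty}\ \pm\frac{W_n-\log n}{\sqrt{2\log n\,\log\log\log n}}=1 .
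\]
\end{enumerate}
\end{thm}

The strong laws need much less. The next theorem assumes no mixing, no continuity of $f$, and no moment of $R$ beyond the first. In particular it applies to all the maps of Theorem \ref{thm.sharp}.

\begin{thm}\label{thm.slln}
Suppose that $(\XX,f,\mu)$ is modelled by a tower and that $\mu$-almost every point is regular, as is the case if $\mu$ is absolutely continuous. Then \eqref{eq.conj} holds for $\mu$-almost every $\tx$.

In particular, \eqref{eq.conj} holds at almost every centre for every ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism of a closed manifold.
\end{thm}

\section{Application of results}\label{sec.app}

\subsection{Expanding interval maps}
The tent map and the Gauss map are modelled by towers with $R=1$. The first satisfies (a). For the second, $\Lambda(y)\le C/\dist(y,\mathcal S)$ with $\mathcal S=\{0,1,\frac12,\frac13,\dots\}$, so (b) holds.

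\subsection{Non-uniformly expanding maps with rapid mixing}
The quadratic maps treated in \cite{Y1} have absolutely continuous invariant measures and towers with exponential tails. Case (a) applies whenever the measure is mixing.

\subsection{Intermittent maps}
For $\alpha\in(0,1)$ let
\begin{equation}\label{eq.lsv}
f(y)=y(1+2^\alpha y^\alpha)\ \text{ on }[0,\tfrac12),\qquad f(y)=2y-1\ \text{ on }[\tfrac12,1].
\end{equation}
The absolutely continuous invariant probability measure is mixing. First returns to $[\frac12,1]$ give a tower with $\PP(R>n)\asymp n^{-1/\alpha}$, see \cite{Y2}. The conditions of \cite{HT} were verified there for $\alpha$ below some $\alpha_0<1$, while Poisson laws for all $\alpha$ come from inducing \cite{FFTV}. Although $\E R^2=\infty$ for $\alpha\ge1/2$, the embedding holds throughout.

\begin{thm}\label{thm.lsv}
For every $\alpha\in(0,1)$, the map \eqref{eq.lsv} satisfies the hypotheses of Theorem \ref{thm.abs} at almost every $\tx$.
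\end{thm}

\subsection{Hyperbolic systems}\label{sec.hyp}
Mixing $C^2$ Axiom A attractors \cite{Y1} and the Benedicks--Carleson H\'enon attractors \cite{BY} have towers with exponential tails and satisfy (S2) and (a). Planar dispersing billiard maps with finite horizon \cite{Y1} satisfy (S1) and (b), since $\Lambda$ is bounded by a negative power of the distance to the singular curves.

Now let $\mu$ be any ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism of a closed manifold. We recall why it is modelled by a tower; compare \cite{BO2,Sa2}. By \cite{Sa,BO}, there is a H\"older coding by a countable Markov shift under which invariant measures project to hyperbolic measures of the same entropy, $\mu$ has an ergodic lift, and $E^u$ depends H\"older continuously on the code. By Ruelle's inequality and the entropy formula \cite{LS}, the lift is an equilibrium state, on an irreducible component, for the bounded H\"older potential $-\log|\det Df|_{E^u}|$.

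Replace this potential by a cohomologous one-sided H\"older potential $\varphi$, as in \cite{Sa2}. By \cite{BzS}, the conditional probability of the present symbol given the future is $e^\varphi h/h\circ\sigma$, where $\log h$ is uniformly H\"older on cylinders of length one. Take for $\mathcal A$ the first return loops at a symbol of positive measure, and for $R$ their length. Summing the H\"older bounds along a loop gives (T1). Conditions (T2) and (T3) come from the coding, and $\bar R<\infty$ by Kac's formula.

\section{Deriving the limit laws from the embedding}

Three propositions verify our conditions. They are proved in Section \ref{sec.props}.

\begin{prop}\label{prop.D}
A mixing system modelled by a tower with $\PP(R>n)=O(n^{-1-a})$ for some $a>0$ satisfies $\DD$.
\end{prop}

\begin{prop}\label{prop.T}
If $\mu$ is absolutely continuous, or is an SRB measure of a $C^{1+\alpha}$ diffeomorphism, then almost every point is regular. Condition $\TT$ holds almost everywhere under (S1), and also under (S2) if $\E R^2<\infty$.
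\end{prop}

\begin{prop}\label{prop.Dp}
In the settings of Theorems \ref{thm.tower} and \ref{thm.lsv}, condition $\DD'$ holds almost everywhere.
\end{prop}

Theorems \ref{thm.tower} and \ref{thm.lsv} follow at once. The embedding in Theorem \ref{thm.abs} is constructed in Section \ref{sec.abs}, where we also show that almost surely
\begin{equation}\label{eq.ratio}
H(r_n)/H(\hat r_n)\to1,\qquad\text{and}\qquad\rho(y_n)\ne\hat r_{n-1}\ \text{ for all large }n.
\end{equation}

\begin{proof}[Proof of the weak convergence in Theorem \ref{thm.abs}]
Let $\hat Y_n$ be the analogue of $Y_n$ for $(y_j)$. By \cite[Chapter 4]{Res} it converges weakly to $Y_G$. The monotone functions $Q_n(u)=n\mu\{X_1\ge u/a_n+b_n\}$ converge locally uniformly on $\{0<G<1\}$ to $-\log G$. The limit is continuous and strictly decreasing there, because $G$ is an extreme value law.

Since $Q_n(Y_n(t))=nH(r_{[nt]})$, \eqref{eq.ratio} gives $Q_n(Y_n(t))/Q_n(\hat Y_n(t))\to1$ uniformly on each compact interval of $(0,\infty)$. On such an interval $\hat Y_n$ stays in a compact subset of $\{0<G<1\}$ with probability close to one. Hence $Y_n-\hat Y_n\to0$ locally uniformly in probability.
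\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rec}]
Choose $U_n$ uniformly in $[H(\rho(y_n)-),H(\rho(y_n))]$, using fresh randomness for each $n$. The $U_n$ are independent and uniform on $[0,1]$. The indicators of their lower records are distributed as $(\xi_j)$, and the negative logarithms of their lower record values form a unit Poisson process \cite[Chapter 4]{Res}.

By \eqref{eq.ratio} and the embedding, these record times agree eventually with those of the orbit. This gives (1), and with \eqref{eq.reg} and \eqref{eq.ratio} it gives (2). It also shows that $W_n-\sum_{j\le n}\xi_j$ is eventually constant. So (3) follows from the central limit theorem and Kolmogorov's law of the iterated logarithm for bounded independent summands.
\end{proof}

\section{Discussion}

The mixing assumption in Theorem \ref{thm.tower} cannot simply be dropped. If $f$ exchanges two disjoint compact sets that carry $\mu$, then all late record times have the same parity, which is false for an independent sequence. Theorem \ref{thm.slln} is unaffected by this.

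The second moment arises as follows. An excursion of length $L$ from the base of the tower can pass twice through about $L$ places, with an accuracy that is exponentially small in $L$. It can therefore create double records at about $L$ scales. These occur infinitely often when $\E R^2=\infty$ in Theorem \ref{thm.sharp}. The proof of Theorem \ref{thm.slln} shows that they are nevertheless a vanishing proportion of all records.

We do not claim that the conditions of \cite{HT} alone imply the embedding or \eqref{eq.conj}. Also, the maps of Theorem \ref{thm.sharp} are only shown to be Lipschitz, and their towers have non-injective base maps. We do not decide whether the embedding can fail for a mixing hyperbolic SRB measure of a smooth diffeomorphism.

\section{Proof of Theorem \ref{thm.abs}}\label{sec.abs}

We build $(y_n)$ block by block. In each block we match the visits of the two sequences to a ball slightly larger than the current record ball of the independent sequence. The probability of failure then depends only on that sequence, and can be summed explicitly.

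\subsection{Coupling rare visits}
The \emph{trace} of a finite family $(z_n)_{n\in I}$ on a set $D$ is $\{(n,z_n):z_n\in D\}$.

\begin{lemma}\label{lem.trace}
Consider two families indexed by $I$, all of whose members have law $\mu$. Let $N,N'$ be the sizes of their traces on $D$. The traces can be coupled so that they differ with probability at most $\E(N;N\ge2)+\E(N';N'\ge2)$.
\end{lemma}

\begin{proof}
Let $m$ be the mean measure on $I\times D$ of the first trace on the event $\{N\ge2\}$. Its mass is $\|m\|=\E(N;N\ge2)$. The law of this trace, restricted to one-point traces, is $(\text{counting}\times\mu|_D)-m$. Define $m'$ in the same way. For a set of traces that excludes the empty one, the first probability exceeds the second by at most $\|m'\|+\PP(N\ge2)\le\|m\|+\|m'\|$. By symmetry and by taking complements, this bounds the total variation distance.
\end{proof}

\subsection{Estimates for an independent sequence}
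Let $(y_n)$ be independent with law $\mu$. By \eqref{eq.reg} and the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{eq.apriori}
H(\rho(x_n))>n^{-3/2},\qquad H(\rho(y_n))>n^{-3/2},\qquad H(\hat r_n)\le n^{-1}\log^2n .
\end{equation}
Hence, for large $n$, we have $\hat r_n\ge n^{-2K}$ and
\begin{equation}\label{eq.late}
\min\{H(\rho(x_m)),H(\rho(y_m))\}\le2n^{-1}\log^2n\quad\Longrightarrow\quad m\ge\sqrt n .
\end{equation}

For $k\ge2$, the probability that $\hat r_{n-1}\in(2^{-k-2},2^{-k-1}]$ and $|\rho(y_n)-\hat r_{n-1}|\le2^{-k^2}$ is at most $(n-1)t_k(1-h_{k+2})^{n-2}$. The sum of these bounds over $n$ is $t_k/h_{k+2}^2$. So by $\TT$, almost surely for large $n$,
\begin{equation}\label{eq.notie}
|\rho(y_n)-\hat r_{n-1}|>\exp(-C\log^2n).
\end{equation}

\subsection{Construction of the coupling}
Choose $q\ge10$ as in $\DD$ with $1-5/q\ge s$, and put $\delta_n=\exp(-n^{1-5/q})$. Define the integer intervals
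\[
J_b=(b^q,(b+1)^q],\qquad I_b=(b^q+2b^{q-2},(b+1)^q-2b^{q-2}].
\]
For $n\in I_b$ put $z_n=f^{n-1}x^{(b)}$.

Take $y_1$ independent of everything else. Suppose that $y_n$, $n\le b^q$, have been constructed from $x^{(1)},\dots,x^{(b-1)}$ and auxiliary independent randomness. These data generate a $\sigma$-algebra $\mathcal G_{b-1}$ that is independent of $x^{(b)}$. Write $s_b=\hat r_{b^q}$. Let $D_b$ be the ball about $\tx$ whose radius is the least multiple of $e^{-b}$ that is at least $s_b+e^{-b}$. There are only countably many possibilities for $D_b$.

Conditionally on $\mathcal G_{b-1}$, use fresh randomness to choose $(y_n)_{n\in J_b}$ with the product law, so that the traces of $(y_n)_{n\in I_b}$ and $(z_n)_{n\in I_b}$ on $D_b$ are coupled as in Lemma \ref{lem.trace}. The resulting sequence $(y_n)$ is independent with law $\mu$.

Define $k_b$ by $2^{-k_b-2}<s_b\le2^{-k_b-1}$, and take $\eta=1/(2q)$. By \eqref{eq.reg} and \eqref{eq.apriori}, for large $b$,
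\[
D_b\subset B_{k_b},\qquad\mu(D_b)\le Cb^{-q}\log^2b,\qquad|I_b|\le Cb^{q-1}\le T_{k_b}.
\]
If there are $N\ge2$ visits to $D_b$, then at least $N/2$ of them are followed by another. So the conditional probability that the traces differ is, for large $b$, at most
\[
2|I_b|S_{k_b}+(|I_b|\mu(D_b))^2\le2|I_b|S_{k_b}+Cb^{-2}\log^4b .
\]
For each $k$,
\[
\E\sum_b|I_b|1_{\{k_b=k\}}\le C\sum_bb^{q-1}(1-h_{k+2})^{b^q}\le C/h_{k+2}.
\]
By $\DD'$ the conditional probabilities are almost surely summable. L\'evy's conditional Borel--Cantelli lemma shows that the traces agree for all large $b$.

The set $J_b\setminus I_b$ has $4b^{q-2}$ elements. The probability that $H\circ\rho\le Cb^{-q}\log^2b$ at some $x_n$ or $y_n$ with $n$ in this set is $O(b^{-2}\log^2b)$. So eventually none of these points lies in $D_b$. Together with $\DD$, this gives for large $b$ and all $n\in J_b$:
\begin{equation}\label{eq.match}
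\min\{\rho(x_n),\rho(y_n)\}\le s_b+e^{-b}/2\quad\Longrightarrow\quad\dist(x_n,y_n)\le\delta_n .
\end{equation}
Indeed, in this case $n\in I_b$ and one of $z_n,y_n$ lies in $D_b$, so $y_n=z_n$.

\subsection{Concluding the proof}
Put $\delta'_n=\exp(-n^{1/4})$. Then $\delta_m\le\delta_n'$ for $m\ge\sqrt n$, and $\delta'_n\le e^{-b}/2$ for $n\ge b^q$ and large $b$. We claim that for large $n$,
\begin{equation}\label{eq.close}
|r_n-\hat r_n|\le\delta_n'.
\end{equation}
Choose $m\le n$ with $\rho(y_m)=\hat r_n$. By \eqref{eq.late} we have $m\ge\sqrt n$, and \eqref{eq.match} applies at time $m$. So $r_n\le\hat r_n+\delta'_n$, and hence $H(r_n)\le2n^{-1}\log^2n$. Next choose $m\le n$ with $\rho(x_m)=r_n$. Again $m\ge\sqrt n$. If $m\in J_b$, then $\rho(x_m)\le\hat r_n+\delta_n'\le s_b+e^{-b}/2$. So \eqref{eq.match} gives $\hat r_n\le r_n+\delta_n'$, which proves the claim.

Suppose that a large $n$ is a record time for either sequence. By \eqref{eq.close} at time $n-1$, the implication \eqref{eq.match} applies, so $\dist(x_n,y_n)\le\delta_n$. The numbers $\rho(x_n)-r_{n-1}$ and $\rho(y_n)-\hat r_{n-1}$ therefore differ by at most $2\delta'_{n-1}$. By \eqref{eq.notie} they have the same sign, and $n$ is a record time for both sequences. This proves the embedding. Finally \eqref{eq.ratio} follows from \eqref{eq.reg}, \eqref{eq.notie}, \eqref{eq.close} and $\hat r_n\ge n^{-2K}$. \qed

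\section{Proofs of Propositions \ref{prop.D}, \ref{prop.T} and \ref{prop.Dp}}\label{sec.props}

Condition (T1) implies exponential $\psi$-mixing \cite{AD}. That is, after increasing $\theta$,
\begin{equation}\label{eq.psi}
|\PP(A\cap A')-\PP(A)\PP(A')|\le C\theta^n\PP(A)\PP(A')
\end{equation}
for $n\ge1$, $A\in\sigma(\omega_i:i\le0)$ and $A'\in\sigma(\omega_i:i\ge n)$. In particular $\mu$ is ergodic.

\subsection{Independent blocks}

\begin{proof}[Proof of Proposition \ref{prop.D}]
Let $p=\gcd R$ and $\nu^0=p\,\nu|_{\{p\mid\ell\}}$. The measure $\pi_*\nu^0\ll\mu$ is $f^p$-invariant, so it equals $\mu$ because $\mu$ is mixing. Let $z$ have law $\nu^0$, and let $\zeta_n$ be the pair $(\omega_0,\ell)$ belonging to $\hat f^{n-1}z$.

The map $\hat f^p$ on $\{p\mid\ell\}$ is an aperiodic tower. By \cite[Theorem 2.7]{KKM}, the $n$th power of the transfer operator of its one-sided version sends a H\"older function $v$ of mean zero to a function with $L^1$ norm at most $C\|v\|n^{-a}$. The variables $\zeta_1,\dots,\zeta_n$ determine the next visit to the base. By (T1), the conditional law of the future letters at that visit has a density of uniformly bounded H\"older norm. The wait for this visit exceeds $m/2$ with probability $O(m^{-a})$. Hence $(\zeta_n)$ has absolute regularity coefficients $\beta(m)=O(m^{-a})$.

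Take $q$ with $a(q-2)>1$. Let $Z_b$ be the list of $\zeta_n$ with $b^q+b^{q-2}<n\le(b+1)^q-b^{q-2}$. Berbee's lemma \cite{Be} gives independent $Z_b^*$, each with the law of $Z_b$, such that $\PP(Z_b^*\ne Z_b)\le\beta(b^{q-2})$. These probabilities are summable. Using fresh randomness, draw $z^{(b)}$ from $\nu^0$ conditioned to have the list $Z_b^*$. The $z^{(b)}$ are independent with law $\nu^0$.

By \eqref{eq.psi} and Markov's inequality, a time interval of length $m$ contains at most $u$ visits to the base with probability $O(m^{-a}+u/m)$. So eventually the first and the last $b^{q-2}$ entries of $Z_b$ each contain more than $b^{q-4}$ visits. Between these two margins (T2) gives
\[
\dist(\pi\hat f^{n-1}z,\pi\hat f^{n-1}z^{(b)})\le C\theta^{b^{q-4}}\le\exp(-n^{1-5/q})
\]
for large $b$. Take $x=\pi z$ and $x^{(b)}=\pi z^{(b)}$.
\end{proof}

\subsection{Averaging over the centre}
We use the Lebesgue--Besicovitch differentiation theorem, which holds for all finite Borel measures on a Riemannian manifold. Also, a ball $B(y,2^{1-k})$ is covered by boundedly many sets of diameter at most $2^{-k-2}$. On each such set $A$ we have $h_{k+2}\ge\mu(A)$, and therefore
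\begin{equation}\label{eq.avg}
\int_{B(y,2^{1-k})}\frac{d\mu(\tx)}{h_{k+2}(\tx)}\le C .
\end{equation}
By Fubini's theorem, for any measures $\lambda_k$,
\begin{equation}\label{eq.sum}
\sum_k\lambda_k(\XX)<\infty\quad\Longrightarrow\quad\sum_k\frac{\lambda_k(B_k)}{h_{k+2}}<\infty\ \text{ for almost every }\tx .
\end{equation}
The choice $\lambda_k=\mu/k^2$ gives a familiar weak doubling property (compare \cite{PUZ}): almost everywhere,
\begin{equation}\label{eq.doub}
h_k\le k^2h_{k+2}\quad\text{for all large }k.
\end{equation}

\subsection{Regular points and ties}

\begin{proof}[Proof of Proposition \ref{prop.T}]
\emph{Absolutely continuous measures.} At almost every point $H(r)/r^d$ has a positive finite limit, so the point is regular. For $\TT$, fix $L$ and let $E$ be the set of $\tx$ with $r^d/L\le H(r)\le Lr^d$ for all $r\le2$. Then $\mu|_E$ is at most a constant times volume.

Let $4^{-k}\le\dist(y,z)\le2^{1-k}$, with $k$ large. In normal coordinates at $y$, the function $\dist(\cdot,y)^2-\dist(\cdot,z)^2$ has derivative at least $|z|$ in the direction of $z$ throughout $B(y,2^{-k})$. This is because the mixed Hessian of $\dist^2$ is close to $-2\,\mathrm{Id}$ there. So the centres for which $(y,z)$ is counted in $t_k$ have volume at most $C4^k2^{-k^2}$. For the closer pairs we use $\mu(B(y,4^{-k}))\le L(4^{-k}+\dist(y,E))^d$. Thus
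\[
\int_E\frac{t_k}{h_{k+2}^2}\,d\mu\le C4^{k(d+1)}2^{-k^2}+C\int_{\{\dist(y,E)\le2^{-k}\}}2^{kd}\big(4^{-k}+\dist(y,E)\big)^d\,d\mu(y).
\]
For each $y$, the sum of the last integrand over those $k$ with $\dist(y,E)\le2^{-k}$ is bounded by a constant. So $\TT$ holds almost everywhere on $E$. Let $L\to\infty$.

\emph{Regularity of SRB measures.} A covering argument gives $\mu\{h_k\le2^{-k(d+1/2)}\}\le C2^{-k/2}$. So almost everywhere $H(r)\ge r^{d+1}$ for small $r$.

Let $u\ge1$ be the unstable dimension. Take a measurable partition subordinate to the unstable manifolds, whose atoms lie in embedded $C^{1+\beta}$ discs for some $\beta\in(0,1]$. Write $\mu_y$ for the conditional measures. Let $E$ now be the set of $y$ at which the conditional density is at most $L$, and such that for all $r\le1/L$:
\begin{itemize}
\item $\mu_y(B(y,r))\ge r^u/L$;
\item in normal coordinates at $y$, the part of the atom in $B(y,r)$ lies on a $1$-Lipschitz graph of height at most $Lr^{1+\beta}$ over its tangent plane at $y$.
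\end{itemize}
As $L\to\infty$ these sets exhaust a set of full measure.

Put $A=B(r+r^2)\setminus B(r)$, with $r$ small, and let $y\in E\cap A$. The part of the atom of $y$ in $A$ projects to points of the tangent plane at distance $r+O(r^{1+\beta})$ from $\tx$. These points have $u$-dimensional volume $O(r^{u+\beta/2})$. Hence $\mu_y(E\cap A)\le Cr^{\beta/2}\mu_y(B(3r))$. Integrating and using \eqref{eq.doub}, we get
\[
\mu(E\cap A)\le Cr^{\beta/2}H(3r)=o(H(r)).
\]
In the same way $\mu(E\cap B(r))\le Cr^u$. At almost every $\tx\in E$ we have $\mu(B(r)\setminus E)=o(H(r))$. So $H(r)\le Cr^u$ and $H(r+r^2)\sim H(r)$, and $\tx$ is regular.

\emph{Ties under (S2).} Let $\lambda_k$ be the image under $\pi$ of $\nu|_{\{\ell>\eps k\}}$. Then $\sum_k\lambda_k(\XX)\le C_\eps\E R^2<\infty$. Let $\gamma$ be one of the curves in (S2), with unit speed. If $\eps$ is small, $k$ is large and $\ell\le\eps k$, then $f^\ell\circ\gamma$ has speed between $2^{-k/10}$ and $2^{k/10}$, and acceleration at most $2^{k/10}$.

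On a parameter interval of length $2^{-k}$ whose image meets $B_k$, it follows that $(\rho^2\circ f^\ell\circ\gamma)''\ge2^{-k/5-1}$. So the parameters at which $\rho$ is within $2^{-k^2}$ of a given number have measure at most $C2^{k/10-k^2/2}$. Sum over the intervals and over $\ell\le\eps k$, and average over $\gamma$. We find that $\mu-\lambda_k$ gives mass at most $2^{-k^2/3}$ to each such annulus in $B_k$. Therefore
\[
t_k\le\lambda_k(B_k)^2+2^{1-k^2/3},
\]
and $\TT$ follows from \eqref{eq.sum} and regularity.
\end{proof}

\subsection{Short returns}
In this subsection the system is modelled by a tower and almost every point is regular. \emph{Excursion $i$} is the list of points $\pi(\sigma^i\omega,\ell)$, $0\le\ell<R(\omega_i)$. Let $e_i(A)$ be the number of them in $A$, so that $\E e_i(A)=\bar R\mu(A)$. The \emph{approximation of order $u$} to excursion $i$ is obtained by replacing all letters $\omega_j$ with $|j-i|>u$ by a fixed letter. It moves each point by at most $C\theta^u$. The sets
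\[
E_L=\{y:\mu(B(y,r))\le Lr^{1/L}\text{ for all }r>0\}
\]
cover a set of full measure.

\begin{lemma}\label{lem.pair}
Let $j\ge1$ and $s>0$. Consider the pairs $(y,z)$, with $y$ in excursion $0$ and $z$ in excursion $j$, such that $\dist(y,E_L)\le s$ and $\dist(y,z)\le2s$. Their expected number is at most $C_L(s+\theta^{j/2})^{1/L}$.
\end{lemma}

\begin{proof}
Approximate both excursions to order $\lfloor(j-1)/2\rfloor$. The approximations depend on disjoint intervals of letters. By \eqref{eq.psi} we may treat them as independent, at the cost of a constant factor. Given an approximate point $y$, the point $z$ must lie in a ball of radius $C(s+\theta^{j/2})$ centred in $E_L$. The expected number of such $z$ is at most $C_L(s+\theta^{j/2})^{1/L}$. The expected number of points $y$ is $\bar R$.
\end{proof}

Put $\gamma_{k,j}=\E[e_0(B_k)e_j(B_k)]$ and $\chi(t)=\min(t,1)$. For $2^{-k-1}<r\le2^{-k}$, let $\kappa(r)$ be the $\nu$-measure of the set of $z$ such that $\pi z\in B(r)$ and some later point of an excursion with index in $[0,T_k]$ also lies in $B(r)$. Define $\kappa_0(r)$ in the same way with $k^{1/3}$ in place of $T_k$. Then
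\begin{equation}\label{eq.split}
S_k\le\kappa(2^{-k}),\qquad\kappa(r)\le\kappa_0(r)+\sum_{k^{1/3}<j\le T_k}\gamma_{k,j}.
\end{equation}
The next lemma uses only $\bar R<\infty$.

\begin{lemma}\label{lem.short}
For almost every $\tx$ and every $\eta\in(0,1)$:
\begin{itemize}
\item[(i)] $\sum_kh_{k+2}^{-1}\sum_{k^{1/3}<j\le T_k}\gamma_{k,j}<\infty$;
\item[(ii)] $\kappa(r)=o(H(r))$ as $r\to0$;
\item[(iii)] $\sum_kv_k/h_{k+2}<\infty$, where $v_k=\E[\chi(e_0(B_k)/k)^2]+2k^{-2}\sum_{1\le j\le T_k}\gamma_{k,j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq.avg} and Lemma \ref{lem.pair},
\begin{equation}\label{eq.gamma}
\int_{E_L}\frac{\gamma_{k,j}}{h_{k+2}}\,d\mu(\tx)\le C_L(2^{-k}+\theta^{j/2})^{1/L}.
\end{equation}
This is summable over all pairs with $k^{1/3}<j\le k^2$. For $j>k^2$ and large $k$, the approximation used in Lemma \ref{lem.pair} gives $\gamma_{k,j}\le Ch_{k-1}^2$. By \eqref{eq.doub}, these terms contribute at most $CT_kh_{k-1}^2/h_{k+2}\le Ck^8h_{k+2}^\eta$. This is summable at a regular point.

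(ii) By (i) and \eqref{eq.split} it suffices to treat $\kappa_0$. Given $L$, $J$ and $s$, let $D\subset\Delta$ consist of the $z$ for which one of the following holds:
\begin{itemize}
\item a later point of excursions $0,\dots,J$ is within $s$ of $\pi z$;
\item for some $j>J$, we have $\dist(\pi z,E_L)\le\theta^{j/2}$ and a point of excursion $j$ is within $2\theta^{j/2}$ of $\pi z$.
\end{itemize}
By Lemma \ref{lem.pair} the second alternative has measure at most $C_L\theta^{J/(2L)}$. For fixed $J$, the measure of the first tends to zero with $s$. This is because $\mu$ is ergodic and non-atomic, so that periodic points have measure zero. Thus $\nu(D)$ can be made arbitrarily small.

For $\tx\in E_L$ and small $r$ we have $\kappa_0(r)\le\nu(D\cap\pi^{-1}B(r))$. By differentiation, $\limsup\kappa_0(r)/H(r)$ is at most $d\pi_*(\nu|_D)/d\mu$ almost everywhere on $E_L$. This density has integral $\nu(D)$, so the upper limit vanishes almost everywhere.

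(iii) The second term of $v_k$ is handled by (i) and \eqref{eq.gamma}, since the sum of \eqref{eq.gamma} over $j\le k^{1/3}$ is bounded in $k$.

For the first term, take nested partitions $\mathcal Q_k$ of $\XX$ into cells of diameter at most $2^{-k}$, such that every ball of radius $2^{-k}$ meets boundedly many cells. Such partitions are obtained by pulling back dyadic cubes under a bi-Lipschitz embedding of $\XX$ in a Euclidean space. By subadditivity of $\chi$ and \eqref{eq.avg},
\[
\int\sum_k\frac{\chi(e_0(B_k)/k)^2}{h_{k+2}}\,d\mu(\tx)\le C\sum_k\sum_{Q\in\mathcal Q_k}\chi(e_0(Q)/k)^2=C\sum_y\sum_k\frac{\chi(n_k(y)/k)^2}{n_k(y)} .
\]
Here $y$ runs over excursion $0$, and $n_k(y)$ is the number of points of this excursion in the cell of $\mathcal Q_k$ containing $y$.

The sequence $n_k(y)$ is non-increasing. Let $k_0$ be the first $k\ge1$ with $n_k(y)\le k$. Each term with $k<k_0$ is at most $1/k_0$, and each later term is at most $k_0/k^2$. So the inner sum is at most $3$, and the right side is at most $3CR(\omega_0)$. This has finite expectation.
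\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.Dp}]
By \eqref{eq.split} and Lemma \ref{lem.short}(i), we must show that $\sum_k\kappa_0(2^{-k})/h_{k+2}<\infty$ almost everywhere.

Consider first Theorem \ref{thm.tower}. Let $A_k$ be the set of $z\in\Delta$ such that $y=\pi z$ is within $2^{-k}$ of $E_L$, and some later point $f^jy$ of an excursion with index at most $k^{1/3}$ is within $2^{1-k}$ of $y$. By \eqref{eq.sum} it suffices to prove that $\sum_k\nu(A_k)<\infty$.

Put $m_k=\eps k$ in case (a) and $m_k=k^{1-\eps}$ in case (b), with $\eps$ small. By \eqref{eq.psi} and Chebyshev's inequality,
\[
\nu\Big\{\sum_{0\le i\le k^{1/3}}R(\omega_i)>m_k\Big\}\le\E(R;R>m_k/2)+Ck^{2/3}m_k^{-2}.
\]
This is summable in both cases, and we discard these sets. We may also assume that
\[
\prod_{0\le i\le2m_k}\max\{1,\Lambda(f^iy)\}\le2^{k/4}.
\]
In case (a) this holds for large $k$ by the choice of $\eps$. In case (b) it holds for large $k$ unless some factor exceeds $k^{4/c}$, which has probability $O(k^{-3})$.

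On the rest of $A_k$ we have $j\le m_k$. Following an idea of Collet \cite{Col}, we pass to a multiple $j'\in(m_k,2m_k]$ of $j$. The triangle inequality gives
\[
\dist(y,f^{j'}y)\le2m_k\,2^{k/4}\,2^{1-k}\le2^{-k/2}.
\]
The point $f^{j'}y$ belongs to an excursion with index in $(k^{1/3},2m_k]$. By Lemma \ref{lem.pair}, the remaining set has measure at most $C_Lk(2^{-k/2}+\theta^{k^{1/3}/2})^{1/L}$, which is summable.

Now consider \eqref{eq.lsv}. Let $f_Y$ be the first return map to $Y=[\frac12,1]$. Almost every $\tx$ lies, for some $m\ge0$, in the interior of the interval $Y_m$ of points that first enter $Y$ at time $m$. The map $f^m$ is Lipschitz on $Y_m$. For large $k$, a point counted in $\kappa_0(2^{-k})$ is therefore sent by $f^m$ into
\[
\{y\in Y:|f_Y^iy-y|\le C_m2^{-k}\text{ for some }1\le i\le k^{1/3}+1\}.
\]
Each $f_Y^i$ has full branches, derivative at least $2$ and uniformly bounded distortion. So for each $i$ the inequality holds on a proportion $O(2^{-k})$ of each branch. The density of $\mu$ is bounded on $Y$. Hence the displayed set, and its preimage under $f^m$, have measure $O(k^{1/3}2^{-k})$. Now apply \eqref{eq.sum}.
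\end{proof}

\section{Proof of Theorem \ref{thm.slln}}\label{sec.slln}

The assertions about absolutely continuous and SRB measures follow from the general one, Proposition \ref{prop.T} and Section \ref{sec.hyp}. For the general assertion we show that $W_n$ and $-\log H(r_n)$ have asymptotically the same compensator. Martingale proofs of record laws for independent sequences appear in \cite{GLS}.

Deleting finitely many initial points of an orbit changes $W_n$ by $O(1)$. So we may work under $\PP$ with the orbit of $\pi(\omega,0)$. Fix a regular $\tx$ that satisfies \eqref{eq.doub} and Lemma \ref{lem.short}, and take $\eta=1/10$. We also require that $\tx$ is none of the countably many points that occur in approximations of excursions.

\subsection{Blocks of excursions}
Block $b$ consists of the excursions with indices in $(b^3,(b+1)^3]$. Its \emph{core} has indices in $I_b=(b^3+2b,(b+1)^3-2b]$. Put
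\[
\lambda_b=\bar R|I_b|\asymp b^2,\qquad\eps_b=\exp(-b^{1/3}),\qquad\FF_b=\sigma(\omega_i:i\le(b+1)^3).
\]
Approximate the excursions of the core to order $b$. Let $N_b(r)$ count the approximate points in $B(r)$, let $V_b$ be their least distance to $\tx$, and let $m_b=\min_{b'\le b}V_{b'}$. These variables are $\FF_b$-measurable.

Call $r$ \emph{admissible} at stage $b$ if $b^{-5}\le H(r)\le b^{-5/2}$. We claim that, uniformly for admissible $r$ and $|r'-r|\le3\eps_b$,
\begin{equation}\label{eq.hit}
\PP(N_b(r')\ge1\mid\FF_{b-1})\sim\E(N_b(r')\mid\FF_{b-1})\sim\lambda_bH(r).
\end{equation}
By \eqref{eq.psi}, the conditioning changes both quantities by a factor $1+O(\theta^b)$. Comparison with the true points gives $\E N_b(r')\le\lambda_bH(r+4\eps_b)$. For the lower bound put $s=r-4\eps_b$, and count the true visits to $B(s)$ in the core that are not followed by another there. The horizon in the definition of $\kappa(s)$ is at least $b^{9/4}\ge|I_b|$. So
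\[
\PP(N_b(r')\ge1)\ge\lambda_b(H(s)-\kappa(s)).
\]
Now \eqref{eq.hit} follows from \eqref{eq.reg} and Lemma \ref{lem.short}(ii).

Let $0<\eps<1/2$. By \eqref{eq.hit} we have $\PP(H(V_b)<b^{-3-\eps})=O(b^{-1-\eps})$. Applying \eqref{eq.hit} to the blocks between $b/2$ and $b$ gives $\PP(H(m_b)>b^{-3+\eps})\le\exp(-cb^\eps)$. Hence almost surely
\begin{equation}\label{eq.loglaw}
-\log H(m_b)\sim3\log b .
\end{equation}
In particular the events $G_b=\{b^{-4}\le H(m_{b-1})\le b^{-5/2}\}$ hold for all large $b$.

By the Borel--Cantelli lemma, for large $b$ every true point in block $b$ has $H\circ\rho>b^{-4}$, and every true point of the block outside its core has $H\circ\rho>2b^{-5/2}$. Let $r^*$ be the least distance to $\tx$ among the true points before block $b$. For large $b$, the minimum $m_{b-1}$ is attained in a block with index at least $\sqrt b$. So $r^*\le m_{b-1}+\eps_b$ and $H(r^*)\le2b^{-5/2}$. It follows that $r^*$ is attained in the core of a block with index at least $\sqrt b$, and hence $|r^*-m_{b-1}|\le\eps_b$.

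For large $b$, all records in block $b$ thus occur in its core, and their number $w_b$ satisfies
\begin{equation}\label{eq.sandwich}
1_{\{N_b(m_{b-1}-3\eps_b)\ge1\}}\le w_b\le Z_b:=1_{G_b}N_b(m_{b-1}+2\eps_b).
\end{equation}

\subsection{The compensator and the lower bound}
All sums over blocks below start at a fixed large index. Put
\[
p_b=1_{G_b}\lambda_bH(m_{b-1}),\qquad\xi_b=1_{G_b}\min\Big\{\log b,\ \log\frac{H(m_{b-1})}{H(m_b)}\Big\}.
\]
On $G_b$, for $0\le t<\log b$, the event $\{\xi_b>t\}$ is $\{V_b<r(e^{-t}H(m_{b-1}))\}$, and this radius is admissible. So \eqref{eq.hit} gives $\PP(\xi_b>t\mid\FF_{b-1})=(1+o(1))e^{-t}p_b$ uniformly in $t$. Therefore
\[
\E(\xi_b\mid\FF_{b-1})=(1+o(1))p_b,\qquad\E(\xi_b^2\mid\FF_{b-1})\le3p_b .
\]
The strong law for square integrable martingales yields
\[
\sum_{b\le n}\xi_b=(1+o(1))\sum_{b\le n}p_b+O(1).
\]
By \eqref{eq.loglaw} the truncation in $\xi_b$ is eventually inactive, so the left side is $-\log H(m_n)+O(1)$. We conclude that almost surely
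\begin{equation}\label{eq.comp}
\sum_{b\le n}p_b\sim3\log n .
\end{equation}
Now \eqref{eq.hit}, \eqref{eq.sandwich} and L\'evy's Borel--Cantelli lemma give $\sum_{b\le n}w_b\ge(3-o(1))\log n$.

\subsection{The upper bound}
Let $G_{b,k}=G_b\cap\{2^{-k-2}<m_{b-1}\le2^{-k-1}\}$. On this event $k\le C\log b$, $|I_b|\le T_k$ and $Z_b\le N_b(3\cdot2^{-k-2})$. Also $N_b(3\cdot2^{-k-2})\le\sum_{i\in I_b}e_i(B_k)$. By \eqref{eq.psi} and subadditivity of $\chi$, on $G_{b,k}$ we have
\[
\E\big(\chi(Z_b/\log b)^2\mid\FF_{b-1}\big)\le C\,\E\Big(\sum_{i\in I_b}\chi(e_i(B_k)/k)\Big)^2\le C\lambda_bv_k .
\]
By \eqref{eq.doub}, the radius $2^{-k-2}$ is admissible on $G_{b,k}$. So on this event $\PP(V_b\le2^{-k-2}\mid\FF_{b-1})\ge\lambda_bh_{k+2}/2$. For fixed $k$, the events $G_{b,k}\cap\{V_b\le2^{-k-2}\}$ are disjoint. Hence $\sum_b\lambda_b\PP(G_{b,k})\le2/h_{k+2}$, and Lemma \ref{lem.short}(iii) gives
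\[
\sum_b\E\big[\chi(Z_b/\log b)^2\big]\le C\sum_k\frac{v_k}{h_{k+2}}<\infty .
\]

Put $Z_b'=\min(Z_b,\log b)$. The last estimate shows that $Z_b=Z_b'$ eventually, and that the martingale $\sum_b(Z_b'-\E(Z_b'\mid\FF_{b-1}))/\log b$ converges. By \eqref{eq.hit}, $\E(Z_b'\mid\FF_{b-1})\le(1+o(1))p_b$. Kronecker's lemma and \eqref{eq.comp} give $\sum_{b\le n}Z_b\le(3+o(1))\log n$.

Thus $\sum_{b\le n}w_b\sim3\log n$. By the ergodic theorem, block $n$ ends at a time asymptotic to $\bar Rn^3$. Since $W_n$ is monotone, $W_n\sim\log n$. Putting $n=\tau_k$ gives $\log\tau_k\sim k$. \qed

\section{Proof of Theorem \ref{thm.sharp}}

\subsection{Construction of the map}
We define a random binary word, together with the law $m$ of an infinite concatenation of independent copies of it. With probability $1-\sum q_L$ the word is a single fair digit. With probability $q_L$ it has \emph{type $L$}, meaning that it is
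\[
v\ w\ 01\ w\ 00\ w\ 11 .
\]
Here $v$ consists of $L$ fair digits, and $w$ is independent of $v$ and distributed as the first $L$ digits under $m$. The definition is not circular, because the first $n$ digits of a concatenation involve the word $w$ only for types $L<n$.

In any initial segment of a concatenation, at least a tenth of the digits are single-digit words or belong to a part $v$. These digits are fair and independent of the rest. Also each single-digit word has probability at least $1/3$. So for every finite word $u$ and digit $i$, the cylinders satisfy
\begin{equation}\label{eq.cyl}
m[iu]\ge m[u]/3,\qquad3^{-|u|}\le m[u]\le2^{-|u|/10}.
\end{equation}
Let $\Phi:\{0,1\}^{\mathbb N}\to\mathbb R/\mathbb Z$ be the distribution function of $m$ for the lexicographic order. It sends $m$ to Lebesgue measure, and $[u]$ onto an arc of length $m[u]$, which we call the \emph{arc of $u$}. The shift induces a continuous circle map $f$ of degree two. By \eqref{eq.cyl} it is $3$-Lipschitz.

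Take the words as letters, with $\PP$ the product measure and $R$ the word length. Let $\pi(\omega,\ell)$ be the image under $\Phi$ of $\omega_0\omega_1\cdots$ with its first $\ell$ digits removed, and put $\mu=\pi_*\nu$. Then (T1)--(T3) hold. The measure $\mu$ is mixing because $\PP(R=1)>0$. It dominates $\mathrm{Leb}/\bar R$. By \eqref{eq.cyl} it is a countable sum of measures with bounded densities, so it is equivalent to Lebesgue measure. Part (1) now follows from Theorem \ref{thm.tower}.

\subsection{Double records}
Assume that $\sum L^2q_L=\infty$. We use the notation of Section \ref{sec.slln}, and also require that $H(r)/r$ has a positive finite limit at $\tx$. Condition on $\FF_{b-1}$, suppose that $G_b$ holds, and put $r=m_{b-1}$. Thus $cb^{-4}\le r\le Cb^{-5/2}$. Put $N=\lceil10\log_2(1/r)\rceil$. We consider types
\[
A\log b\le L\le b^{1/20},
\]
where $A$ is so large that $t_0=\lfloor L/(8\bar R)\rfloor\ge N$ and $2^{-L/20}\le r^2$.

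In a word of type $L$, call a position \emph{early} if it lies in the first copy of $w$ and is preceded there by at most $L/2$ digits. Its \emph{early arc} is the arc of the suffix of $w$ that starts at this position. An early arc has length at most $r^2$. For $e\in I_b$, let $\Omega_{e,L}$ be the event that word $e$ has type $L$ and:
\begin{itemize}
\item[(A)] for no position from the start of the core to the end of the part $v$ of word $e$ does the arc of the next $N$ digits meet $B(2r)$;
\item[(B)] some early arc of word $e$ lies in $B(r/2)$, and none contains $\tx$.
\end{itemize}
These events are disjoint for different $(e,L)$. Given $r$, they depend only on the words of the core.

On $\Omega_{e,L}$, for large $b$, the first record of block $b$ occurs at an early position. The orbit returns to the same early arc $L+2$ and $2L+4$ steps later. Because $00<01<11$, it almost surely lands once on each side of the record point. The arc does not contain $\tx$, so one of these two points is closer to $\tx$. Hence another record occurs within $2L+4$ steps. This is less than the square root of the current time.

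We claim that, conditionally on word $e$ having type $L$,
\begin{equation}\label{eq.lower}
\PP(\text{(A) and (B)})\ge cLr .
\end{equation}

We first show that (A) fails with probability $o(1)$. Positions whose next $N$ digits precede word $e$ contribute at most $\lambda_bH(3r)=o(1)$. At most $N+L$ positions remain. Let $n$ be the largest even integer with $3^{-n}\ge4r$. Then $n\le N\le L$, and $B(2r)$ meets at most three arcs of words of length $n$. There are three cases.
\begin{itemize}
\item For a position in $v$, the next $n$ digits take any given value with probability at most $2^{-n/10}$.
\item For a position fewer than $n/2$ digits before $v$, at least $n/2$ of the next $n$ digits lie in $v$. The corresponding bound is $2^{-n/2}$.
\item For any other position, the next $n/2$ digits precede word $e$. The orbit point a fixed number of steps before the start of a word has law at most $\bar R\mu$. So the arc of these digits meets $B(2r)$ with probability at most $\bar RH(2r+2^{-n/20})$.
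\end{itemize}
The total is at most $CL2^{-n/20}\le CLr^{1/40}\le Cb^{1/20-1/16}=o(1)$.

For (B), realise $w$ as the first $L$ digits of a concatenation $U_1U_2\cdots$ of new independent words, and put $z_t=\Phi(U_{t+1}U_{t+2}\cdots)$. For $t_0<t\le2t_0$ consider the event that (A) holds and $|U_1\cdots U_t|\le L/2$. By Markov's inequality it has probability at least $1/2-o(1)$. Since $t\ge N$, it is independent of the event
\[
\{z_t\in B(r/4)\text{ and }z_{t'}\notin B(r/4)\text{ for }t<t'\le2t_0\}.
\]
By Lemma \ref{lem.short}(ii), the latter has probability at least $r/2-\bar R\kappa(r/4)=r/2-o(r)$. The intersections of these two events are disjoint for different $t$, and on each of them some early arc lies in $B(r/2)$. Their total probability is at least $cLr$.

Each fixed shift of $U_1U_2\cdots$ is sent by $\Phi$ to a point with law at most $\bar R\mu$. So some early arc contains $\tx$ with probability at most $L\bar RH(r^2)=o(Lr)$. This proves \eqref{eq.lower}.

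Let $\Omega_b=G_b\cap\bigcup_{e,L}\Omega_{e,L}\in\FF_b$. Summing \eqref{eq.lower} gives
\[
\PP(\Omega_b\mid\FF_{b-1})\ge c\,p_b\sum_{A\log b\le L\le b^{1/20}}Lq_L .
\]
By \eqref{eq.comp}, the sum of $p_b$ over $L^{20}\le b\le e^{L/A}$ is almost surely asymptotic to $3L/A$. Since $\sum L^2q_L=\infty$, the conditional probabilities have infinite sum. By L\'evy's Borel--Cantelli lemma, infinitely many $\Omega_b$ occur. Hence $\tau_{k+1}-\tau_k\le\sqrt{\tau_k}$ infinitely often.

For an independent sequence with a continuous law, the probability of a record at time $n$ and another in $(n,n+\sqrt n]$ is at most $n^{-3/2}$. So this happens only finitely often, and the two sequences of record times cannot agree eventually under any coupling. \qed

\begin{thebibliography}{99}

\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps, \emph{Stoch. Dyn.} 1 (2001).

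\bibitem{BY} M. Benedicks and L.-S. Young, Markov extensions and decay of correlations for certain H\'enon maps, \emph{Ast\'erisque} 261 (2000).

\bibitem{BO} S. Ben Ovadia, Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds, \emph{J. Mod. Dyn.} 13 (2018).

\bibitem{BO2} S. Ben Ovadia, Hyperbolic SRB measures and the leaf condition, arXiv:1904.10074.

\bibitem{Be} H. Berbee, \emph{Random walks with stationary increments and renewal theory}, Mathematical Centre Tracts 112, Amsterdam, 1979.

\bibitem{BuS} L. Bunimovich and Y. Su, Back to boundaries in billiards, arXiv:2203.00785.

\bibitem{BzS} J. Buzzi and O. Sarig, Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps, \emph{Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem{Col} P. Collet, Statistics of closest return for some non-uniformly hyperbolic systems, \emph{Ergodic Theory Dynam. Systems} 21 (2001).

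\bibitem{FFM} A. C. M. Freitas, J. M. Freitas and M. Magalh\~aes, Complete convergence and records for dynamically generated stochastic processes, \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{FFT} A. C. M. Freitas, J. M. Freitas and M. Todd, Enriched functional limit theorems for dynamical systems, arXiv:2011.10153.

\bibitem{FFTV} A. C. M. Freitas, J. M. Freitas, M. Todd and S. Vaienti, Rare events for the Manneville--Pomeau map, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{GLS} R. Gouet, F. J. L\'opez and M. San Miguel, A martingale approach to strong convergence of the number of records, \emph{Adv. in Appl. Probab.} 33 (2001).

\bibitem{Ha} G. Haiman, \'Etude des extr\^emes d'une suite stationnaire $m$-d\'ependante avec une application relative aux accroissements du processus de Wiener, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).

\bibitem{HP} G. Haiman and M. L. Puri, A strong invariance principle concerning the $J$-upper order statistics for stationary Gaussian sequences, \emph{Ann. Probab.} 21 (1993), 86--135.

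\bibitem{HKKP} M. Holland, M. Kirsebom, P. Kunde and T. Persson, Dichotomy results for eventually always hitting time statistics and almost sure growth of extremes, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem{HNT} M. Holland, M. Nicol and A. T\"or\"ok, Almost sure convergence of maxima for chaotic dynamical systems, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{HT} M. Holland and M. Todd, Weak convergence to extremal processes and record events for non-uniformly hyperbolic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 39 (2019); arXiv:1608.05620.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, Explicit coupling argument for nonuniformly hyperbolic transformations, arXiv:1602.03795.

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{PUZ} \L. Pawelec, M. Urba\'nski and A. Zdunik, Thin annuli property and exponential distribution of return times for weakly Markov systems, arXiv:1605.06917.

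\bibitem{PS} F. P\`ene and B. Saussol, Spatio-temporal Poisson processes for visits to small sets, \emph{Israel J. Math.} 240 (2020).

\bibitem{Res} S. Resnick, \emph{Extreme values, regular variation, and point processes}, Springer, 1987.

\bibitem{Sa2} O. Sarig, Bernoulli equilibrium states for surface diffeomorphisms, \emph{J. Mod. Dyn.} 5 (2011).

\bibitem{Sa} O. Sarig, Symbolic dynamics for surface diffeomorphisms with positive entropy, \emph{J. Amer. Math. Soc.} 26 (2013).

\bibitem{Y1} L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity, \emph{Ann. of Math.} 147 (1998).

\bibitem{Y2} L.-S. Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999).

\bibitem{Zhao} B. Zhao, On record behaviours of returns for interval maps, arXiv:2610.39928.

\end{thebibliography}
\end{document}
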